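# Weak–strong uniqueness and the endpoint Serrin criterion for a viscous fluid coupled to a viscoelastic shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional Navier–Stokes equations coupled to a viscoelastic shell with curved reference geometry. We prove that every finite-energy weak solution has a $C^1$ interface. This yields weak–strong uniqueness in the full energy class, answering a question of Breit, Mensah, Schwarzacher and Su. We then prove an $\varepsilon$-regularity theorem at the moving interface. It gives the Serrin criterion up to and including the endpoint $L^\infty_tL^3_x$, with no regularity hypothesis on the shell. It also shows that the singular set at a first blow-up time has zero length.

## 1. Introduction

### 1.1 The system

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain whose boundary is parametrised by a diffeomorphism $\varphi$ from the flat two-torus $\omega$. Let $n$ be the outer unit normal. Choose $L>0$ such that $X(y,s)=\varphi(y)+sn(y)$ is a diffeomorphism on $\omega\times(-L,L)$, and put $J=|\det\nabla X|$.

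A displacement $\eta(t,y)$ with $|\eta|<L$ defines the domain $\Omega_{\eta(t)}$ bounded by the surface $X(y,\eta(t,y))$. We write $\hat f(t,y)=f(t,X(y,\eta(t,y)))$ for traces. Let $\nu$ be the outer normal of this surface times its area element, so that $n\cdot\nu=J_\eta:=J(y,\eta)$. The system of [BMSS], without external forces, is

$$
\begin{aligned}
&\partial_tv+v\cdot\nabla v-\Delta v+\nabla\pi=0,\qquad \operatorname{div}v=0&&\text{in }\Omega_{\eta(t)},\\
&\partial_t^2\eta-\Delta\partial_t\eta+\Delta^2\eta=F:=J_\eta\hat\pi-n\cdot(\widehat{\nabla v}+\widehat{\nabla v}^{\top})\nu&&\text{on }\omega,\\
&\hat v=\partial_t\eta\,n,\qquad (v,\eta,\partial_t\eta)|_{t=0}=(v_0,\eta_0,\eta_1).
\end{aligned}\tag{1.1}
$$

*Weak solutions* on $[0,T]$ are understood in the standard sense [LR, MS, BMSS], including the energy inequality. Thus

$$v\in L^\infty L^2\cap L^2H^1,\quad \eta\in L^\infty H^2,\quad \partial_t\eta\in L^\infty L^2\cap L^2H^1,\quad L_0:=\max|\eta|<L .$$

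We use the following case of the weak formulation. Let $\Phi$ be smooth and solenoidal on $[0,t_0]\times\mathbb R^3$, with $\Phi(t_0)=0$ and $\hat\Phi=\phi n$. As usual in curved geometry, $\phi$ has only the regularity of $\eta$. Then

$$\mathcal S(\phi)+\mathcal F(\Phi)=0,\tag{1.2}$$

where

$$
\begin{aligned}
\mathcal S(\phi)&=\int_\omega\eta_1\phi(0)+\int_0^{t_0}\!\!\int_\omega\big(\partial_t\eta\,\partial_t\phi-\nabla\partial_t\eta\cdot\nabla\phi-\Delta\eta\,\Delta\phi\big),\\
\mathcal F(\Phi)&=\int_{\Omega_{\eta_0}}v_0\cdot\Phi(0)+\int_0^{t_0}\!\!\int_{\Omega_\eta}\big(v\cdot\partial_t\Phi+(v\otimes v-\nabla v-\nabla v^\top):\nabla\Phi\big).
\end{aligned}
$$

Some formulations omit $\nabla v^\top$; this does not affect our estimates.

A weak solution is *strong* if $\partial_tv,\nabla^2v,\pi,\nabla\pi,\partial_t^2\eta,\nabla^2\partial_t\eta,\nabla^4\eta$ are square integrable in space-time. The data are *regular* if $\eta_0\in H^3$, $\eta_1\in H^1$, and $v_0\in H^1$ is solenoidal with $\hat v_0=\eta_1n$. The state of a strong solution is regular at every time.

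### 1.2 Previous results

Weak solutions were constructed in [CDEG, LR, MS]. For flat plates, weak–strong uniqueness is due to Schwarzacher and Sroczinski [ScSr]. The best known conditional regularity and uniqueness result for (1.1) is the following.

**Theorem A** (Breit–Mensah–Schwarzacher–Su [BMSS, Section 3 and Theorem 1.1]). *Let the data be regular.*

1. *A strong solution exists for a short time.*
2. *Suppose a weak solution satisfies $v\in L^lL^m$, with $2/l+3/m\le1$ and $m>3$, and also $\eta\in L^\infty C^1$. Then it is strong. It coincides with every weak solution that has the same data and whose displacement lies in $L^\infty C^{0,1}$.*

The hypotheses on the displacements are there because $H^2(\omega)$ does not embed in $C^{0,1}$. The authors call it "a challenging open problem" whether uniqueness extends to all weak solutions with the energy inequality in curved geometry. A $C^1$ hypothesis also appears in the recent compressible analogue [MN].

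In fixed domains, the endpoint $m=3$ is due to Escauriaza, Seregin and Šverák [ESS], and at the boundary to [Se, MiS]. Partial regularity is due to [CKN], with boundary versions in [SSS, Br2]. Breit [Br1] proved partial regularity for a *prescribed* moving boundary with zero boundary velocity. He assumes in particular $\eta\in C_tW^{2-1/p,p}$, $p>15/4$, and $\partial_t\eta\in L^3W^{1,q}$, $q>2$, and observes that this exceeds the known regularity of the coupled problem. To my knowledge, neither the endpoint criterion nor $\varepsilon$-regularity at the interface was known for (1.1).

### 1.3 New results

Let $\eta^{\rm lin}$ solve the shell equation with $F=0$ and data $(\eta_0,\eta_1)$. It is smooth for $t>0$.

**Theorem 1.** *Every weak solution satisfies $\eta\in C((0,T];C^1(\omega))$ and*

$$\|\nabla\eta(t)\|_\infty\le C\big(1+\|\nabla\eta^{\rm lin}(t)\|_\infty\big),$$

*where $C$ depends only on the reference geometry, $T$, $L-L_0$ and the energy. If $(\eta_0,\eta_1)\in H^{2+\delta}\times H^\delta$ for some $\delta>0$, then $\eta\in C([0,T];C^1(\omega))$.*

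**Theorem 2.** *Let the data be regular.*

(a) *A strong solution coincides with every weak solution having the same data.*

(b) *A weak solution with $v\in L^l(0,T;L^m(\Omega_\eta))$, where $2/l+3/m\le1$ and $3\le m\le\infty$, is strong on $[0,T]$, and hence unique.*

**Theorem 3.** *Let $(v,\eta)$ be strong on $[0,T']$ for every $T'<T$, with $\sup|\eta|<L$. Let $\Sigma$ be the set of $x\in\overline{\Omega_{\eta(T)}}$ such that $v$ is unbounded in every neighbourhood of $(T,x)$. There is $\varepsilon_*>0$ such that every $x\in\Sigma$ satisfies*

$$\limsup_{r\to0}\frac1r\int_{T-r^2}^T\int_{B_r(x)\cap\Omega_{\eta(t)}}|\nabla v|^2\ge\varepsilon_*.\tag{1.3}$$

*Consequently $\mathcal H^1(\Sigma)=0$. If $\Sigma=\emptyset$, the solution is strong on $[0,T]$.*

The proofs use the damping of the shell. Theorem 3 concerns the first singular time; we make no partial regularity claim beyond it.

### 1.4 Method

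We use the idea of [Br1]: flatten the moving boundary by a mollified extension, and choose a frame in which the resulting system is a small perturbation of the half-space Stokes system. The motion of the boundary is then a lower-order term in maximal regularity and blow-up arguments.

In the coupled problem the required flatness has to be proved, and Theorem 1 does this. Sections 3–6 then carry out the perturbation argument at scale-critical regularity and with nonzero boundary velocity. The coupling can be closed because the fluid force enters the rescaled shell equation with a factor equal to the radius.

## 2. The interface is $C^1$

Testing the coupled system to gain regularity of the shell goes back to [MS]. Here we test with the gradient of the shell's fundamental solution, extended into a cone whose opening is the unknown slope $M$. The resulting bound is sublinear in $M$.

### 2.1 Preliminaries

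In two dimensions, $\|f-e^{\epsilon\Delta}f\|_\infty\le C\epsilon^{1/2}\|\Delta f\|_2$ and $\|e^{\epsilon\Delta}f\|_\infty\le C\epsilon^{-1/2}\|f\|_2$ for bounded $\epsilon$. The energy bounds therefore give

$$\|\eta(t)-e^{\epsilon\Delta}\eta(t)\|_\infty\le C\epsilon^{1/2},\qquad\|\eta(t)-\eta(t')\|_\infty\le C|t-t'|^{1/2}.\tag{2.1}$$

For the second estimate, take $\epsilon=|t-t'|$.

Fix $L_1\in(L_0,L)$ and put $D=\Omega\cup X(\omega\times(-L_1,L_1))$. As in [CDEG], extend $v$ to $\bar v$ on $D$ by setting $\bar v=\partial_t\eta(t,y)n(y)$ at points $X(y,s)$ with $s>\eta$. After the shear $s\mapsto s-\eta$, both pieces lie in $W^{1,3/2}$, since $\nabla\eta\in L^6$, and they have the same trace. Hence $\bar v\in W^{1,1}(D)$ and its gradient can be computed piecewise. Thus, with a constant independent of the slope,

$$\|\bar v\|_{H^1(D)}^2\le C\mathcal D(t),\qquad\mathcal D(t):=\|v\|^2_{H^1(\Omega_\eta)}+\|\partial_t\eta\|_{H^1(\omega)}^2\in L^1(0,T).\tag{2.2}$$

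Let $G(\tau,y)$ solve the homogeneous shell equation with $G(0)=0$ and $\partial_\tau G(0)=\delta_0$. Put $G_\epsilon=e^{\epsilon\Delta}G$. Its Fourier symbol is

$$\tau\,g(\tau|k|^2)\,e^{-\epsilon|k|^2},\qquad g(\sigma)=e^{-\sigma/2}\,\frac{\sin(\sqrt3\sigma/2)}{\sqrt3\sigma/2}.$$

On $\epsilon+\tau=1$, each $\tau$-derivative of this symbol is bounded in the Schwartz class. Scaling and periodisation give, for $0\le\epsilon\le1$ and $0\le\tau\le T$,

$$|\partial_\tau^a\nabla^bG_\epsilon|\le C_{a,b}(\epsilon+\tau+|y|^2)^{-a-b/2}.\tag{2.3}$$

### 2.2 The cone estimate

Fix $t_0\in(0,T]$, $y_0\in\omega$ and $\epsilon\in(0,1]$. Put

$$s_0=\eta(t_0,y_0),\qquad\tau=t_0-t,\qquad\rho=\big(\epsilon+\tau+\mathsf d(y-y_0)\big)^{1/2},$$

where $\mathsf d$ is smooth on $\omega$, positive away from $0$, and equal to $|y|^2$ near $0$. Then $|\partial_t^a\nabla^b\rho|\le C\rho^{1-2a-b}$. Also $\|\rho^{-j}\|_{L^p(\omega)}\le C\tau^{1/p-j/2}$ if $jp>2$.

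**Lemma 2.1.** *Let $M\ge1$ and suppose $|\eta-s_0|\le M\rho$ on $[0,t_0]\times\omega$. Let $0<\lambda\le1$. Let $\Gamma$ be smooth, with $\Gamma(t_0)=0$ and*

$$|\partial_t^a\nabla^b\Gamma|\le\beta\rho^{-2a-b}\quad(2a+b\le3),\qquad\beta=\min(1,\lambda/\rho^2).$$

*Then $|\mathcal S(\partial_i\Gamma)|\le M^{5/6}\varpi(\lambda)$ for $i=1,2$. Here $\varpi$ is independent of $t_0,y_0,\epsilon,M$, satisfies $\varpi\le C$, and tends to $0$ as $\lambda\to0$.*

*Proof.* Take $\chi\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$, and $\chi_0\in C_c^\infty(-L_1,L_1)$ equal to $1$ near $[-L_0,L_0]$. Define

$$A=\chi_0(s)\,\chi\Big(\frac{s-s_0}{M\rho}\Big)\Gamma,\qquad\Phi\circ X=\frac{J(y_0,s_0)}{J}\big(\partial_iA\,\partial_sX-\partial_sA\,\partial_iX\big),$$

and extend $\Phi$ by zero. It is a constant multiple of the Piola transform of $\partial_iA\,e_3-\partial_sA\,e_i$, so it is smooth and solenoidal.

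Near the interface $A=\Gamma$. Therefore $\hat\Phi=(1+\gamma)\phi n$, where $\phi=\partial_i\Gamma$ and $\gamma=J(y_0,s_0)/J_\eta-1$. By (1.2),

$$\mathcal S(\phi)=-\mathcal S(\gamma\phi)-\mathcal F(\Phi).$$

Put $\beta_\tau=\min(1,\lambda/\tau)\ge\beta$.

*Shell terms.* By (2.1) and $H^2\subset W^{1,4}\subset C^{0,1/2}$,

$$|\gamma|\le C\rho^{1/2},\qquad\|\nabla\gamma\|_4+\|\nabla^2\gamma\|_2+\|\partial_t\gamma\|_2\le C.$$

The product rule gives

$$
\begin{aligned}
\|\partial_t(\gamma\phi)\|_2+\|\Delta(\gamma\phi)\|_2&\le C\beta_\tau\big(\|\rho^{-5/2}\|_2+\|\rho^{-2}\|_4+\|\rho^{-1}\|_\infty\big)\le C\beta_\tau\tau^{-3/4},\\
\|\nabla(\gamma\phi)\|_2&\le C\beta_\tau\big(\|\rho^{-3/2}\|_2+\|\rho^{-1}\|_4\big)\le C\beta_\tau\tau^{-1/4},\\
\|\gamma\phi\|_2^2&\le C\int_\omega\beta^2\rho^{-1}\le C\lambda^{1/2}.
\end{aligned}
$$

*Fluid terms.* The field $\Phi$ is supported where $|s-s_0|\le3M\rho$. Uniformly in $M\geq1$,

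$$|\Phi|+\rho|\nabla\Phi|+\rho^2|\partial_t\Phi|\le C\beta\rho^{-1}.$$

Integrating first in $s$, we obtain

$$\|\Phi\|_2\le CM^{1/2}\lambda^{1/4},\quad\|\nabla\Phi\|_2\le CM^{1/2}\beta_\tau\tau^{-1/4},\quad\|\partial_t\Phi\|_{6/5}\le CM^{5/6}\beta_\tau\tau^{-1/4}.$$

The part of the support where $\rho<R$ has volume at most $CMR^3$. Hence $\|\nabla\Phi\|_{L^{3/2,\infty}}\le CM^{2/3}\beta_\tau$. The Lorentz–Sobolev embedding $H^1(D)\subset L^{6,2}(D)$ and (2.2) give

$$\int_{\Omega_\eta}|v|^2|\nabla\Phi|\le CM^{2/3}\beta_\tau\mathcal D(t),\qquad\|v\|_6\le C\mathcal D(t)^{1/2}.$$

Since $\tau^{-1/4}\mathcal D^{1/2}\le C\tau^{-3/4}+\mathcal D$, the claimed bound holds with

$$\varpi(\lambda)=C\lambda^{1/4}+C\sup_{t_0\le T}\int_0^{t_0}\min(1,\lambda/\tau)\big(\tau^{-3/4}+\mathcal D(t)\big)\,dt .$$

Splitting the integral at $\tau=\lambda^{1/2}$ shows that $\varpi(\lambda)\to0$. ∎

### 2.3 Proof of Theorem 1

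Put $\psi=\eta-\eta^{\rm lin}$, so that $\psi(0)=0$. Let $\Gamma_\epsilon(t,y)=G_\epsilon(t_0-t,y-y_0)$, which solves the adjoint shell equation. Subtracting the equation for $\eta^{\rm lin}$ and integrating by parts gives

$$\mathcal S(\partial_i\Gamma_\epsilon)=\int_\omega\psi(t_0)\,\partial_t\partial_i\Gamma_\epsilon(t_0)=\partial_ie^{\epsilon\Delta}\psi(t_0,y_0).\tag{2.4}$$

By (2.1), the cone hypothesis of Lemma 2.1 holds for every $y_0$ with the finite number

$$M=C_0\big(1+\|\nabla e^{\epsilon\Delta}\eta(t_0)\|_\infty\big).$$

By (2.3), the lemma applies to $\Gamma_\epsilon/C$ with $\lambda=1$. Taking the supremum over $y_0$ in (2.4) yields

$$M\le C\big(1+\|\nabla\eta^{\rm lin}(t_0)\|_\infty\big)+CM^{5/6}.$$

Young's inequality absorbs the last term. Letting $\epsilon\to0$ proves the Lipschitz bound.

For $\epsilon<\lambda\le1$ we have $\Gamma_\lambda-\Gamma_\epsilon=\int_\epsilon^\lambda\Delta\Gamma_\sigma\,d\sigma$. By (2.3), the lemma applies to $(\Gamma_\lambda-\Gamma_\epsilon)/C$ with parameter $\lambda$. Hence

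$$\|\nabla(e^{\lambda\Delta}-e^{\epsilon\Delta})\psi(t_0)\|_\infty\le C\big(1+\|\nabla\eta^{\rm lin}(t_0)\|_\infty\big)^{5/6}\varpi(\lambda).$$

So the continuous functions $\nabla e^{\epsilon\Delta}\psi$ converge uniformly on $[t_1,T]\times\omega$ for each $t_1>0$. For data in $H^{2+\delta}\times H^\delta$ we have $\eta^{\rm lin}\in C([0,T];H^{2+\delta})$, and we may take $t_1=0$. ∎

**Proof of Theorem 2(a), and of 2(b) for $m>3$.** By Theorem 1, both hypotheses on displacements in Theorem A are automatic. A strong solution lies in the Serrin class $L^4L^6$. The assertions follow. ∎

*Remark.* Square integrable external forces in the fluid and shell equations can be included. Put the shell force into $\mathcal S$ and $\eta^{\rm lin}$, and use the $L^2$ bounds for $\Phi$ and $\gamma\phi$ above. The proof of Theorem 1 also applies to flat periodic plates, where $\gamma=0$.

## 3. Flattening and linear tools

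From now on $(v,\eta)$ is as in Theorem 3. It is a weak solution on $[0,T]$, so $\nabla\eta$ is uniformly continuous on $[0,T]\times\omega$ by Theorem 1. Constants may depend on this solution. They do not depend on $T'<T$, or on centres and radii of cylinders unless indicated. The symbol $o(1)$ denotes a quantity tending to zero with the radius, uniformly in the centre.

### 3.1 The flattened system

Fix an even, nonnegative $\mu\in C_c^\infty$ of integral one, supported in the unit disc of $\mathbb R^2$. Set

$$\mathcal Mf(y,z)=\int\mu(h)f(y-zh)\,dh.$$

The bounds $|\mathcal Mf|\le Cz^{-2}\|f\|_1$ and $\|\mathcal Mf(\cdot,z)\|_1\le\|f\|_1$ show that $\mathcal M:L^1(\omega)\to L^{3/2,\infty}(\omega\times(0,1))$. By interpolation with $L^\infty$,

$$\|\mathcal Mf\|_{3p/2}\le C\|f\|_p\quad(1<p<\infty),\qquad\|\mathcal Mf\|_{4/3}\le C\|f\|_1.\tag{3.1}$$

Following [Br1], we use the Maz'ya–Shaposhnikova flattening

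$$\Lambda(t,y,z)=X\big(y,\mathcal M\eta(t,y,z)-Nz\big),\qquad0\le z\le z_0,$$

where $N=1+\|\nabla\eta\|_\infty$, $z_0\le1$ and $L_0+Nz_0<L$. It maps onto an inner collar of the interface and is uniformly bi-Lipschitz in space. It is $\frac12$-Hölder in time, and $\nabla\Lambda$ is uniformly continuous. Put

$$d=|\det\nabla\Lambda|,\qquad\mathcal A=d^{-1}\nabla\Lambda,\qquad a=(\nabla\Lambda^\top\nabla\Lambda)^{-1}.$$

To remove the boundary velocity, define

$$b=-J_\eta\partial_t\eta,\qquad W(t,y,z)=\int\mu(h)\,(h,1)\,b(t,y-zh)\,dh,\qquad\widetilde W\circ\Lambda=\mathcal AW.$$

Each field $(h,1)b(y-zh)$ is solenoidal. Hence so are $W$ and its Piola transform $\widetilde W$. On $z=0$ we have $W=be_3$ and $\mathcal Ae_3=-n/J_\eta$, so $\widetilde W=v$ on the interface. Set

$$V=v-\widetilde W,\qquad U=V\circ\Lambda,\qquad w=\mathcal A^{-1}U,\qquad p=\pi\circ\Lambda.$$

Then $\operatorname{div}w=0$ and $w|_{z=0}=0$.

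All geometric errors are controlled by one function $K$. Put $\xi=(\partial_t\eta,\nabla^2\eta)$ and

$$\kappa_0=1+|\xi|,\qquad\kappa_1=\kappa_0+|\nabla\xi|,\qquad\kappa_2=\kappa_1+\kappa_0^2+|\partial_t\xi|+|\nabla^2\xi|,$$

$$K_j=\mathcal M\kappa_j,\qquad K=K_0+K_1^{1/2}+K_2^{1/3}.$$

The energy bound and (3.1) give $\xi\in L^\infty L^2$ and $K_0\in L^\infty L^3$. Differentiating under the integrals defining $\mathcal M\eta$ and $W$, we find

$$
\begin{gathered}
|\partial_t\Lambda|+|\nabla^2\Lambda|+|\nabla\mathcal A|+|W|\le CK_0,\\
|\partial_t\mathcal A|+|\nabla^2\mathcal A|+|\nabla W|\le C(K_1+K_0^2),\qquad|\partial_tW|+|\nabla^2W|\le CK_2.
\end{gathered}
$$

By the chain rule, after composition with $\Lambda$,

$$|\widetilde W|\le CK_0,\qquad|\nabla\widetilde W|\le C(K_1+K_0^2),\qquad|\partial_t\widetilde W|+|\nabla^2\widetilde W|\le CK^3.\tag{3.2}$$

Consequently

$$\partial_tV+v\cdot\nabla V-\Delta V+\nabla\pi=R,\qquad|R\circ\Lambda|\le C(K^2|U|+K^3).\tag{3.3}$$

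The differences $(\partial_tV)\circ\Lambda-\mathcal A\partial_tw$ and $(\Delta V)\circ\Lambda-\mathcal A(a:\nabla^2w)$ are bounded by $C(K_0|\nabla U|+K^2|U|)$. Multiplying (3.3) by $\mathcal A^{-1}$ therefore gives

$$
\begin{gathered}
\partial_tw-a:\nabla^2w+d\,a\nabla p=-\mathcal A^{-1}(\nabla U)(\nabla\Lambda)^{-1}U+H,\\
|H|\le C(K_0|\nabla U|+K^2|U|+K^3).
\end{gathered}\tag{3.4}
$$

Define

$$\mathcal N=(|U|+K_0)|\nabla U|+K^2|U|+K^3.$$

The right side of (3.4) and $\nabla w$ are bounded by $C\mathcal N$, and

$$|\nabla^2w|+\mathcal N\approx|\nabla^2v|\circ\Lambda+\mathcal N.\tag{3.5}$$

Write $\|\cdot\|_{l,m}$ for the $L^l_tL^m_x$ norm. Hölder's inequality gives

$$\|\mathcal N\|_{\frac32,\frac98}\le C\Big(\|U\|_{6,\frac{18}7}\big(\|\nabla U\|_{2,2}+\|K\|_{\frac92,4}^2\big)+\|K_0\|_{6,3}\|\nabla U\|_{2,2}+\|K\|_{\frac92,4}^3\Big).\tag{3.6}$$

### 3.2 Freezing the frame

For a centre $(t_0,y_0)$, let

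$$Q_r'=(t_0-r^2,t_0)\times\{|y-y_0|<r\},\qquad Q_r^+=Q'_r\times(0,r).$$

Let $B,a_0,d_0$ be the values of $\nabla\Lambda,a,d$ at $(t_0,y_0,0)$. On $Q_r^+$,

$$\partial_tw-a_0:\nabla^2w+d_0a_0\nabla p=f,\qquad|f|\le C\mathcal N+o(1)\big(|\nabla^2w|+|\nabla p|\big).\tag{3.7}$$

The substitution $x\mapsto Bx$, $w\mapsto d_0^{-1}Bw$ turns the left side into the Stokes operator in a half-space. The matrices $B$ range over a compact set of invertible matrices. By a covering argument, the Stokes estimates below hold for (3.7) with uniform constants.

### 3.3 Known estimates

Write $\mathbf D(w,p)=|\partial_tw|+|\nabla^2w|+|\nabla p|$.

**(L1)** For the shell equation with zero data, $\||\xi|+|\partial_t\xi|+|\nabla^2\xi|\|_{3/2,m}\le C\|F\|_{3/2,m}$, $1<m<\infty$. Indeed, with $\alpha=(1+i\sqrt3)/2$, the function $u=\partial_t\eta-\bar\alpha\Delta\eta$ solves $\partial_tu-\alpha\Delta u=F$. Apply parabolic maximal regularity and take real and imaginary parts.

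**(L2)** The half-space Stokes problem with zero initial and boundary data and force $f$ has a solution with $\|\mathbf D(w,p)\|_{3/2,9/8}\le C\|f\|_{3/2,9/8}$ [GS].

**(L3)** Let $(w,p)$ solve the Stokes system in $Q_1^+$, with $\mathbf D(w,p)\in L^{3/2}L^{9/8}$ and $w=0$ on $z=0$. For $9/8\le m<\infty$,

$$\|\mathbf D(w,p)\|_{L^{3/2}L^m(Q^+_{1/2})}\le C\big(\|f\|_{3/2,m}+\||\nabla w|+|p|\|_{3/2,9/8}\big).$$

For $m=18$, the right side also bounds the parabolic $\frac12$-Hölder norm of $w$ on $Q_{1/2}^+$ [SS, Section 2]. The same estimate holds in interior cylinders, with $|w|$ added to $|\nabla w|$.

**(L4)** On a bounded $C^1$ domain, the weak Neumann problem is solvable in $W^{1,m}$, uniquely up to constants, for all data in $(W^{1,m'})^*$ annihilating constants, $1<m<\infty$ [SiSo].

We also use three facts about suitable weak solutions of the ordinary Navier–Stokes equations, with pressure in $L^{3/2}$, on backward cylinders.

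**(N1)** In an interior cylinder of radius $r$, let $A$ be the averaged $L^3$ norm of $v$ plus $r$ times the averaged $L^{3/2}$ norm of $\pi$ minus its spatial mean. If $rA$ is below an absolute constant, then $|v|\le CA$ at the centre of the top. This follows by summing the decay estimate [ESS, Proposition 2.5]; see also [LS].

**(N2)** If $\limsup_{r\to0}r^{-1}\iint_{Q_r}|\nabla v|^2$ is below an absolute constant at an interior point, then $v$ is bounded in a backward cylinder at that point [CKN, LS].

**(N3)** If $v\in L^\infty L^3$ in a cylinder, then $v$ is bounded in the cylinder of half the radius [ESS]. The same holds in half-cylinders if $v=0$ on the flat boundary and $\mathbf D(v,\pi)\in L^{3/2}L^{9/8}$ [Se]. Here suitability is automatic, since $v\in L^4$.

## 4. Maximal regularity up to time $T$

**Proposition 4.1.** *On $(0,T)$, the functions $\pi$, $\nabla\pi$, $\nabla^2v$ and $\mathbf D(w,p)$ belong to $L^{3/2}L^{9/8}$. Moreover $F,\partial_t\xi,\nabla^2\xi\in L^{3/2}L^{6/5}$.*

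*Proof.* Put $q=9/8$. Let $\|\cdot\|$ denote the norm of $L^{3/2}(0,T';L^q)$, where $T/2<T'<T$. All the norms below are finite.

*Step 1: the shell.* Let $\mathfrak s(t)=1+\|\xi\|_{W^{2,q}}+\|\partial_t\xi\|_q$. By (L1) and regularity of the data, $\|\mathfrak s\|_{L^{3/2}(0,T')}\le C(1+\|F\|)$. Since $\|\xi\|_2\le C$, interpolation gives

$$\|\kappa_0\|_{8/3}\le C\mathfrak s^{1/4},\qquad\|\kappa_1\|_{4/3}\le C\mathfrak s^{1/2},\qquad\|\kappa_2\|_1\le C\mathfrak s.$$

By (3.1), $\|K(t)\|_4^3\le C\mathfrak s(t)$, and so $\|K\|_{9/2,4}^3\le C(1+\|F\|)$.

The energy bounds $v$ in $L^6L^{18/7}$, and hence $v\cdot\nabla v$ in $L^{3/2}L^q$. By (3.2), $\|U\|_{6,18/7}\le C$ and $\|\nabla U\|_{2,2}\le C(1+\|K\|^2_{9/2,4})$. Thus (3.6) gives

$$\|\mathcal N\|\le C(1+\|F\|).\tag{4.1}$$

*Step 2: the fluid.* Fix a small $r$. Let $S$ be the supremum of $\|\mathbf D(w,p)\|_{L^{3/2}L^q(Q^+_{r/2})}$ over centres with $r^2\le t_0\le T'$.

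The part of any such $Q_r^+$ where $z<r/2$ and $t>r^2$ is covered by an absolute number of these smaller cylinders. The times $t\le r^2\le T/2$ contribute a constant. Outside $\Lambda(\{z<r/2\})$, the interior form of (L3), with force $-v\cdot\nabla v$, bounds $\nabla^2v$ and $\nabla\pi$ by $C_r(1+\|\pi\|)$. Hence (L3), (3.4), (3.5) and (3.7) give

$$S\le o(1)S+C_r(1+\|\mathcal N\|+\|\pi\|).$$

Fix $r$ so that the first term can be absorbed. A finite covering and (4.1) yield

$$\|\mathbf D(w,p)\|+\|\nabla^2v\|+\|\nabla\pi\|\le C(1+\|F\|+\|\pi\|).\tag{4.2}$$

*Step 3: the pressure.* We use the Robin problem familiar from the added-mass effect. For $h\in C_c^\infty(\mathbb R^3)$, differentiate the identity $\int_{\Omega_\eta}v\cdot\nabla h=\int_\omega J_\eta\partial_t\eta\,\hat h$ in time. The transport term on the left cancels the term containing $\partial_t\hat h$ on the right, so

$$\int_{\Omega_\eta}\partial_tv\cdot\nabla h=\int_\omega\partial_t(J_\eta\partial_t\eta)\,\hat h.$$

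Write $F=J_\eta\hat\pi+F_1$, with $|F_1|\le C|\widehat{\nabla v}|$. Inserting (1.1) gives, for almost every $t$,

$$
\begin{aligned}
\mathcal B_t(\pi,h)&:=\int_{\Omega_\eta}\nabla\pi\cdot\nabla h+\int_\omega J_\eta^2\hat\pi\hat h\\
&=\int_{\Omega_\eta}(\Delta v-v\cdot\nabla v)\cdot\nabla h-\int_\omega\Big(J_\eta(\Delta\partial_t\eta-\Delta^2\eta+F_1)+\partial_sJ(y,\eta)|\partial_t\eta|^2\Big)\hat h.
\end{aligned}
$$

The function $J_\eta\hat h$ is bounded in $H^2(\omega)$. Integration by parts therefore gives $|\mathcal B_t(\pi,h)|\le C_h\ell_1(t)$, where

$$\ell_1=\ell+\|\widehat{\nabla v}\|_{L^1(\omega)},\qquad\ell=1+\mathcal D^{1/2}+\|v\cdot\nabla v\|_q\in L^{3/2}(0,T).$$

We claim that for every $\delta>0$,

$$\|\pi(t)\|_q\le\delta\|\nabla\pi(t)\|_q+C_\delta\ell_1(t).\tag{4.3}$$

If not, there are times $t_k\to t_*\in[0,T]$ such that $\pi_k=\pi(t_k)/\|\pi(t_k)\|_q$ is bounded in $W^{1,q}$ and $\mathcal B_{t_k}(\pi_k,h)\to0$ for every $h$. By Theorem 1, the domains are images of $\Omega_{\eta(t_*)}$ under diffeomorphisms tending to the identity in $C^1$. Rellich's theorem gives a limit $\pi_*\in W^{1,q}$ with $\|\pi_*\|_q=1$ and $\mathcal B_{t_*}(\pi_*,\cdot)=0$.

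The trace of $\pi_*$ lies in $L^{6/5}$, so $\pi_*\in W^{1,9/5}$ by (L4). Its trace then lies in $L^3$, so $\pi_*\in H^1$. Taking $h=\pi_*$ gives $\pi_*=0$, a contradiction. This proves (4.3).

Combine (4.3) with the uniform trace inequality $\|\hat f\|_q\le\delta\|\nabla f\|_q+C_\delta\|f\|_q$, applied to $\pi$ and $\nabla v$. For every $\delta>0$ we obtain

$$\|F\|+\|\pi\|\le\delta(\|\nabla^2v\|+\|\nabla\pi\|)+C_\delta.$$

Absorb this in (4.2) and let $T'\to T$. The last assertion follows from the trace embedding $W^{1,9/8}(\Omega_\eta)\to L^{6/5}(\omega)$ and (L1). ∎

## 5. $\varepsilon$-regularity at the interface

Centres now satisfy $T/2\le t_0\le T$, and $r\le r_0$ is small. Let $[f]_{l,m;r}$ be the $L^l_tL^m_x$ norm on $Q_r^+$, or on $Q'_r$ for boundary functions, with *normalised* measures in time and space. Let $(p)_r(t)$ be the spatial mean of $p$. Define

$$
\begin{gathered}
e(r)=r^2[\nabla U]_{2,2;r},\qquad E(r)=e(r)+r[U]_{\infty,2;r},\\
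c(r)=r[U]_{3,3;r},\qquad\mathfrak m(r)=r[U]_{6,\frac{18}7;r},\\
Y(r)=\big[\,r|w|+r^3\mathbf D(w,p)\,\big]_{\frac32,\frac98;r},\qquad Z=E+Y,\\
P(r)=r+\big[\,r|\xi|+r^2|\nabla\xi|+r^3|\partial_t\xi|+r^3|\nabla^2\xi|\,\big]_{\frac32,\frac65;2r}.
\end{gathered}
$$

These are finite by Section 4. At radii in $[\theta r,r]$, each is at most $C_\theta$ times its value at $r$. Since $U$ vanishes on $z=0$, the Sobolev and interpolation inequalities give

$$
\begin{gathered}
r^2[\nabla w]_{\frac32,\frac98;r}+r^2[p-(p)_r]_{\frac32,\frac32;r}\le CY,\\
r[U]_{l,m;r}\le CE\quad\text{if }\tfrac2l+\tfrac3m=\tfrac32,\ 2\le m\le6,\\
c^3\le CeE^2,\qquad c\le\delta E+C_\delta Y.
\end{gathered}\tag{5.1}
$$

For the last line use $r[U]_{4,3;r}\le C(eE)^{1/2}$, and interpolate $L^3$ between $L^1$ and $L^{10/3}$.

**Lemma 5.1** (the shell). *We have $P(r)=o(1)$, and*

$$r[K]_{\frac92,\frac{27}5;r}\le CP(r)^{1/3},\qquad r[K_0]_{6,3;r}\le CP(r)^{1/4},\tag{5.2}$$

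$$P(r)\le Cr\Big(1+\int_r^{r_0}(Y+P)(\sigma)\frac{d\sigma}\sigma\Big).\tag{5.3}$$

*Proof.* The rescaled function $\xi_r=r\xi(t_0+r^2\cdot,y_0+r\cdot)$ is bounded in $L^\infty L^2$. On the disc of radius $2$, the Gagliardo–Nirenberg inequalities therefore give

$$\|\xi_r\|_{18/5}^3+\|\xi_r\|_{W^{1,9/5}}^{3/2}+\||\xi_r|^2\|_{6/5}\le C\|\xi_r\|_{W^{2,6/5}}.$$

Apply (3.1) and take the $L^{3/2}$ norm in time. This gives the first bound in (5.2), and also

$$r^2[\kappa_1+\kappa_0^2]_{\frac32,\frac65;r}\le CP(r).\tag{5.4}$$

The second bound in (5.2) follows by interpolation with $r[K_0]_{\infty,3;r}\le C$.

Put $\mathfrak f(r)=r^2[F]_{3/2,6/5;r}$ and write $\eta=\eta^{\rm lin}+G*F$. Split $F$ into its restrictions to $Q'_{4r}$ and to dyadic annuli.

- By (L1), integration in time and interpolation, the first piece contributes at most $Cr\mathfrak f(4r)$ to $P(r)$.
- By (2.3), the annulus $Q'_{2\sigma}\setminus Q'_\sigma$, $\sigma\ge4r$, contributes at most $C\sum_{j=0}^2r^{j+1}\sigma^{-j-2}\|F\|_{L^1(Q'_{2\sigma})}\le Cr\mathfrak f(2\sigma)$.
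- The remaining part, at distance comparable to $r_0$ or larger, and $\eta^{\rm lin}$ contribute at most $Cr$.

Hence

$$P(r)\le Cr\Big(1+\int_r^{r_0}\mathfrak f(\sigma)\frac{d\sigma}\sigma\Big).\tag{5.5}$$

By Proposition 4.1, $\sigma\mathfrak f(\sigma)=C\|F\|_{L^{3/2}L^{6/5}(Q'_\sigma)}$ tends to zero uniformly in the centre. Thus $P(r)=o(1)$.

On $z=0$ we have $|F|\le C(|p|+|\nabla w|+\kappa_1+\kappa_0^2)$, by (3.2) and $w=0$. The trace inequality and (5.4) give

$$\mathfrak f(r)\le C(Y+P)(r)+Cr^2[(p)_r]_{\frac32,1;r}.$$

For $\sigma\ge r$, Poincaré's inequality and enlargement of the time interval give

$$r^2[(p)_\sigma-(p)_{2\sigma}]_{\frac32,1;r}\le C(r/\sigma)^{2/3}Y(2\sigma).$$

Sum over dyadic $\sigma$, using Proposition 4.1 at the largest scale. We obtain

$$\mathfrak f(r)\le C(Y+P)(r)+Cr^{2/3}+C\int_r^{r_0}(r/\sigma)^{2/3}Y(\sigma)\frac{d\sigma}\sigma.$$

Inserting this in (5.5) and using Fubini's theorem proves (5.3). ∎

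**Lemma 5.2** (the fluid). *For small $r$ and $0<\theta\le1/2$, with right sides evaluated at $r$,*

$$E(r/2)^2\le C\big(c^2+c^3+(Y+P)c\big)+o(1)E^2,\tag{5.6}$$

$$Y(\theta r)\le C\theta^{3/2}Y+C_\theta\big(\mathfrak m\,e+o(1)Z+P\big).\tag{5.7}$$

*Proof.* Let $\zeta\circ\Lambda$ be a standard cutoff for $Q_r^+$, equal to $1$ on $Q^+_{r/2}$. Then $|\nabla\zeta|\le C/r$ and $|\partial_t\zeta|\circ\Lambda\le C(r^{-2}+K_0/r)$.

Test (3.3) with $\zeta^2V$. This is legitimate before time $T$, where the solution is strong. The field $V$ is solenoidal and vanishes on the interface. Integration by parts and Young's inequality give

$$E(r/2)^2\le\frac Cr\iint_{Q_r^+}\Big(\frac{|U|^2}{r^2}+\frac{(|U|+K)|U|^2+|p-(p)_r||U|}{r}+K^2|U|^2+K^3|U|\Big).$$

By (5.1) and (5.2), the term $K^2|U|^2$ contributes at most

$$Cr^4[K]^2_{\frac92,\frac{27}5;r}[U]^2_{\frac{18}5,\frac{54}{17};r}\le CP^{2/3}E^2.$$

The other terms contribute at most $C(c^2+c^3+P^{1/3}c^2+Yc+Pc)$. This proves (5.6).

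Inequality (3.6) also holds for normalised norms. With (5.1) and (5.2), it shows that the force in (3.7) satisfies

$$r^3[f]_{\frac32,\frac98;r}\le C(\mathfrak m\,e+P^{1/4}E+P)+o(1)Y.\tag{5.8}$$

We now split the solution as in [SSS]. Rescale to $r=1$. Let $(w_1,p_1)$ solve the frozen system in the half-space, with force $f1_{Q_1^+}$ and zero initial and boundary data. By (L2), it contributes at most $C_\theta[f]_{3/2,9/8;1}$ to $Y(\theta)$.

The remainder $(w_2,p_2)$ solves the homogeneous system in $Q_1^+$. Subtract the spatial mean of $p_2$ and apply (L3) with $m=18$. This bounds $\mathbf D(w_2,p_2)$ in $L^{3/2}L^{18}(Q^+_{1/2})$, and the $\frac12$-Hölder norm of $w_2$, by $C(Y(1)+[f]_{3/2,9/8;1})$.

Since $3-\frac43-\frac3{18}=\frac32$ and $w_2|_{z=0}=0$, the remainder contributes at most $C\theta^{3/2}$ times this quantity to $Y(\theta)$. Now use (5.8). ∎

**Proposition 5.3.** *There are $\theta\in(0,1)$ and $\varepsilon_0,r_1>0$ such that $r\le r_1$ and $e(r)\le\varepsilon_0$ imply*

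$$Z(\theta r)\le\tfrac\theta2Z(r)+CP(r).\tag{5.9}$$

*Proof.* By (5.6) and (5.1), at every small radius $\sigma$,

$$E(\sigma/2)\le\big(\tfrac14+Ce(\sigma)^{1/2}+o(1)\big)E(\sigma)+C(Y+P)(\sigma).$$

Let $\theta=2^{-k}$, assume $e(r)\le1$, and put $\mathcal R=(e(r)^{1/2}+o(1))Z(r)+P(r)$. By (5.7) and $\mathfrak m\le CE$, for $0\le j\le k$,

$$Y(2^{-j}r)\le C2^{-3j/2}Y(r)+C_\theta\mathcal R.$$

Therefore

$$E(2^{-j-1}r)\le\tfrac14E(2^{-j}r)+C2^{-3j/2}Y(r)+C_\theta\mathcal R.$$

Since $\frac14<2^{-3/2}$, iteration gives $Z(\theta r)\le C\theta^{3/2}Z(r)+C_\theta\mathcal R$, with $C$ independent of $\theta$. Choose $\theta$ so that $C\theta^{1/2}\le1/4$. Then choose $\varepsilon_0$ and $r_1$. ∎

**Proposition 5.4.** *If $\liminf_{r\to0}Z(r)=0$ at the centre $(T,y_0)$, then $\Lambda(T,y_0,0)\notin\Sigma$.*

*Proof.* Choose $r\le r_1$ so small that the last term of (5.9) is at most $\varepsilon_0/2$ at all radii up to $r$. We may also arrange that $Z(2r)$ is so small that $Z(r)\le\varepsilon_0$ at every centre in $Q'_r(T,y_0)$.

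At each such centre, induction shows that $Z(r_k)\le\varepsilon_0$ and that (5.9) applies at all $r_k=\theta^kr$. Put $\alpha_k=Z(r_k)/r_k$ and $\beta_k=P(r_k)/r_k$. By (5.9) and (5.3),

$$\alpha_{k+1}\le\tfrac12\alpha_k+C\beta_k,\qquad\beta_k\le C_r+C\sum_{j<k}r_j(\alpha_j+\beta_j).$$

It follows that $\alpha_k+\beta_k\le C_r+C\sum_{j<k}r_j(\alpha_j+\beta_j)$. Since $\sum r_j<\infty$, the discrete Gronwall inequality gives

$$Z(\sigma)+P(\sigma)\le C_r\sigma\qquad(\sigma\le r)\tag{5.10}$$

at all these centres. By Lebesgue differentiation, $\xi$ is bounded on $Q_r'(T,y_0)$. Hence $K_0$ and $\widetilde W\circ\Lambda$ are bounded on $Q^+_{r/2}(T,y_0)$.

Let $(t,y,z)\in Q^+_{r/8}(T,y_0)$. Recall that $\Lambda$ is bi-Lipschitz in space and $\frac12$-Hölder in time. So the image of $Q^+_{2z}(t,y)$ contains an ordinary backward cylinder at $(t,\Lambda(t,y,z))$ of radius comparable to $z$.

By (5.10) and (5.1), the quantity $A$ of (N1) on this cylinder is at most $C_r$. For all sufficiently small $z$, (N1) applies and gives $|v(t,\Lambda(t,y,z))|\le C_r$. ∎

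## 6. Partial regularity and the endpoint

### 6.1 Proof of Theorem 3

At interior points, (1.3) follows from (N2), since $\pi\in L^{3/2}$ by Proposition 4.1.

Let $x=\Lambda(T,y_0,0)$ lie on the interface. By (3.2) and (5.2),

$$e(r)^2\le\frac Cr\int_{T-r^2}^T\int_{B_{Cr}(x)\cap\Omega_{\eta(t)}}|\nabla v|^2+CP(r)^{4/3}.$$

If (1.3) fails with a sufficiently small $\varepsilon_*$, then $e(r)\le\varepsilon_0$ for all small $r$. Iterating (5.9) and using $P=o(1)$ gives $Z(\theta^kr)\to0$. By Proposition 5.4, $x\notin\Sigma$.

Given $\delta>0$, (1.3) and the Vitali covering lemma provide disjoint balls $B_{r_i}(x_i)$ with $r_i<\delta$ whose fivefold enlargements cover $\Sigma$, and such that

$$\sum_ir_i\le\frac2{\varepsilon_*}\int_{T-\delta^2}^T\int_{\Omega_{\eta(t)}}|\nabla v|^2.$$

The right side tends to zero with $\delta$. Hence $\mathcal H^1(\Sigma)=0$.

If $\Sigma=\emptyset$, compactness shows that $v$ is bounded near time $T$. Then $v\in L^4(0,T;L^6)$, and the case $m=6$ of Theorem 2(b) applies. ∎

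### 6.2 Proof of Theorem 2(b) for $m=3$

We first show that, in the setting of Theorem 3, $v\in L^\infty(0,T;L^3)$ implies $\Sigma=\emptyset$. Interior points are excluded by (N3). Fix a boundary centre $(T,y_0)$.

*Step 1: $Z$ is bounded.* Since $K_0\in L^\infty L^3$, also $U\in L^\infty L^3$. Hence $c+\mathfrak m\le C$ at all radii. By Lemma 5.2 there are $\theta'\in(0,1/2]$ and $r_2>0$ such that, for $r\le r_2$,

$$E(r/2)\le\tfrac12E(r)+C\big(1+Y(r)^{1/2}\big),\qquad Y(\theta'r)\le\tfrac12Y(r)+C\big(1+E(r)\big).$$

Let $E^*$ and $Y^*$ be the suprema over $[\sigma,r_2]$, which are finite. Then $E^*\le C(1+\sqrt{Y^*})$ and $Y^*\le C(1+E^*)$, with $C$ independent of $\sigma$. Thus $\sup_{r\le r_2}Z(r)<\infty$.

*Step 2: the blow-up limit has a rigid flat boundary.* Let $r_k\to0$. On the unit half-cylinder define

$$(w_k,U_k,p_k)(t,x)=\big(r_kw,\;r_kU,\;r_k^2(p-(p)_{r_k})\big)\big(T+r_k^2t,\,(y_0,0)+r_kx\big).$$

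By Step 1, $U_k$ is bounded in $L^\infty L^3\cap L^2H^1$, $p_k$ is bounded in $L^{3/2}$, and $\mathbf D(w_k,p_k)$ is bounded in $L^{3/2}L^{9/8}$. In particular, $w_k$ is precompact in $L^1$ and bounded in $L^{10/3}$. Along a subsequence we have weak convergence in these spaces, and

$$w_k\to w_\infty,\qquad U_k\to U_\infty=d_0^{-1}Bw_\infty\qquad\text{strongly in }L^3.$$

The rescaled coefficients of (3.4) converge uniformly to their frozen values. By (5.2) and Hölder's inequality as in (3.6),

$$r^3[H]_{\frac32,\frac98;r}\le C(P^{1/4}E+P)\to0.$$

We may therefore pass to the limit in (3.4). The pair $(U_\infty,p_\infty)(t,B^{-1}x)$ solves the ordinary Navier–Stokes equations in a half-cylinder, with zero velocity on the flat boundary. It satisfies the hypotheses of (N3). Hence $U_\infty$ is bounded near the origin.

*Step 3: smallness.* For every sufficiently small $\sigma$, strong convergence gives $\lim_kc(\sigma r_k)\le C\sigma$. By (5.6) and Step 1,

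$$\limsup_{k\to\infty}E(\sigma r_k)^2\le C\sigma.$$

Fix $\sigma_0$ such that $\limsup_ke(\sigma r_k)<\varepsilon_0$ for every $\sigma\le\sigma_0$. For each fixed $j$ and all large $k$, (5.9) applies at the radii $\theta^i\sigma_0r_k$, $0\le i<j$. Therefore

$$\limsup_{k\to\infty}Z(\theta^j\sigma_0r_k)\le C2^{-j}.$$

So $\liminf_{r\to0}Z(r)=0$, and Proposition 5.4 applies. This proves $\Sigma=\emptyset$.

*Step 4: continuation.* Let a weak solution on $[0,T]$ have regular data and $v\in L^\infty L^3$. Let $T_*$ be the supremum of the times $T'\le T$ such that it is strong on $[0,T']$. By Theorem A(1) and Theorem 2(a), $T_*>0$.

By Steps 1–3 and Theorem 3, the solution is strong on $[0,T_*]$. If $T_*<T$, Theorem A(1) extends this strong solution beyond $T_*$. By Theorem 2(a), the extension coincides with the given weak solution, contradicting the definition of $T_*$. Hence $T_*=T$. ∎
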